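\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}

\newcommand{\del}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\gsp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ut}{{\tilde u}}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\thalf}{\tfrac{1}{2}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

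\begin{document}

\title{On the mass patterns allowed by the\\ causal gauge principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Causal gauge invariance ties the masses of vector bosons to their
structure constants by nonlinear relations. We solve these relations,
at tree level, for every reductive Lie algebra. When the number of
physical scalars is free, a mass pattern is allowed if and only if
massless bosons couple equal masses only and their charges obey a
commensurability condition. Every such pattern comes from a quartic
potential with a single vacuum orbit and no massless physical scalar.
When there is one scalar, we list all the patterns. For three massive
bosons we find the number of scalars needed, between two linear bounds
whose slopes are both optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

In the causal approach to gauge theory, massive vector bosons (MVB)
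are part of the data. One prescribes free fields and their masses, and
asks that the Epstein--Glaser time-ordered products~\cite{EG} be BRS
invariant up to divergences. This requirement, causal gauge invariance
(CGI), produces a reductive Lie algebra, calls for physical scalars,
and imposes relations on the masses~\cite{ScharfGMG,ScharfBook}.

The account by Gracia-Bond\'{\i}a~\cite{GB} assumes one Higgs-like
particle. It solves the mass relations for three gauge fields, finding
the Georgi--Glashow and Higgs--Kibble models, and reviews the
derivation of the electroweak model from four. It also raises the
question of which patterns are allowed for a general gauge group.

The equations of that problem are well understood. Tree unitarity
leads to Higgs models supplemented by abelian mass terms~\cite{CLT};
see~\cite{Trott,JKZ} for recent treatments. In CGI the scalar
couplings likewise form a representation of the Lie
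algebra~\cite{Grigore98,DGSV,Grigore14}. Given the representation and
the vacuum, it is routine to compute the masses. The inverse problem
has, to our knowledge, been solved only in examples. D\"utsch,
Gracia-Bond\'{\i}a, Scheck and V\'arilly~\cite{DGSV} identified the
one-Higgs patterns belonging to the vector representations of $SU(n)$
and~$O(n)$. Gracia-Bond\'{\i}a, Rehren and V\'arilly~\cite{GRV}
derived the analogous one-Higgs equations for string-localized fields,
and expressly left their general solution aside.

Here we solve the inverse problem, both with no limit on the number of
scalars and with exactly one. For three MVBs we also measure the
passage between these two extremes.

Our tools are borrowed from geometry. The reading of the mass matrix
as a metric on an orbit is standard; see for instance~\cite{Tolksdorf}.
We use Moore's equivariant embedding theorem~\cite{Moore}, the
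Veronese reduction of algebraic equations to quadrics~\cite{Mumford},
and the classification of groups transitive on spheres~\cite{MS,Borel}.
Several models in our one-Higgs list are familiar, among them the $G_2$
model~\cite{HMPW} and the electroweak model with a St\"uckelberg
mass~\cite{RRA}. Our contribution there is the complete list, with its
spectra.

\section{Overview of the method and of the results}

Consider $t$ vector fields $A_a$ of masses $m_a\ge0$, of which $r$ are
massive, and $z$ physical scalars $H_p$ of nonnegative masses. There
are ghosts $u_a,\ut_a$, and a St\"uckelberg field $B_a$ for each MVB.
In the Feynman gauge the free BRS variations are
$$
s_0A_a = \del u_a, \quad s_0B_a = m_au_a, \quad
s_0\ut_a = -(\del\cdot A_a + m_aB_a), \quad s_0u_a = s_0H_p = 0.
$$
By a \textit{model} we mean a power-counting renormalizable solution,
with cubic~$T_1$, of the CGI conditions
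$$
s_0T_n = \sum_{l=1}^n \del_l\cdot Q_{n,l}
$$
for the \textit{tree} graphs of every order. Only bosonic matter is
considered.

We collect the $B_a$ and $H_p$ into a field $\vf$ with values in a
Euclidean space $E$ of dimension $r+z$, using the same letters for the
orthonormal basis of~$E$. Let $e_a$ be an orthonormal basis of
$\g:=\R^t$, and define $\tau:\g\to E$ by $\tau e_a=m_aB_a$. Two
published results are taken for granted.

\smallskip

\textit{Necessary conditions}
(\cite{Grigore98}; \cite[Sects.~3 and~4]{DGSV}; in the present form,
\cite[Eqs.~(2.18), (2.24), (2.25)]{Grigore14}). In any model the
three-vector couplings $f_{abc}$ are totally skewsymmetric and satisfy
the Jacobi identity. Thus $[e_a,e_b]=f_{abc}e_c$ makes $\g$ a Lie
algebra with an invariant scalar product. Modulo divergences and
coboundaries, the terms of type $A\vf\,\del\vf$ in~$T_1$ are
$\ip{\del^\mu\vf}{S_{A_\mu}\vf}$, with $S:\g\to\so(E)$ linear. The
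first and second orders of CGI give, respectively,
\begin{align}
S_X\tau Y - S_Y\tau X &= \tau[X,Y],
\label{eq:cocycle}
\\
[S_X,S_Y] &= S_{[X,Y]}.
\label{eq:rep}
\end{align}

\textit{Sufficient condition} (\cite{Duetsch}; see also
\cite[Sect.~2.3]{DGSV}). Suppose the free Lagrangian and $s_0$ are
deformed into a classical Lagrangian $\mathcal L$, containing at most
first derivatives, and a BRS transformation $s$ for which $s\mathcal L$
is a divergence. Then CGI holds for tree graphs at all orders.

\smallskip

A \textit{pattern} is a set of such structure constants together with
the masses~$m_a$. We write
$$
q(X) := \sum_a m_a^2X_a^2, \qquad \gh := \ker q, \qquad
\g = \gc\oplus\gs,
$$
with $\gc$ the centre and $\gs=[\g,\g]$. A \textit{realization} of the
pattern is a triple $(E,S,\tau)$ obeying \eqref{eq:cocycle},
\eqref{eq:rep} and $|\tau X|^2=q(X)$. It has $z=\dim E-r$ physical
scalars, spanning $\tau(\g)^\perp$.

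Every realization yields models. Let $U$ be a polynomial on~$E$ of
degree at most four, with $U(0)=0$, $dU_0=0$ and nonnegative Hessian
at~$0$, which is invariant:
$$
dU_\vf(\tau X-S_X\vf)=0.
$$
We call such a $U$ \textit{admissible}; $U=0$ is an example. Put
$D\vf=\del\vf+S_A\vf-\tau A$ and $G=\del\cdot A+\tau^*\vf$, and
\begin{gather}
sA = \del u + [A,u], \quad s\vf = \tau u - S_u\vf, \quad
su = -\thalf[u,u], \quad s\ut = -G,
\nonumber \\
\mathcal L = -\tfrac14|F|^2 + \thalf|D\vf|^2 - U(\vf) - \thalf|G|^2
+ \ip{\del\ut}{sA} - \ip{\tau\ut}{s\vf},
\label{eq:Lagr}
\end{gather}
where $F$ is the Yang--Mills curvature. By \eqref{eq:cocycle}
and~\eqref{eq:rep}, the first three terms are $s$-invariant and
$s^2A=s^2\vf=0$. The other terms vary by $-\del\cdot\ip{G}{sA}$. The
Hessian of $U$ vanishes on $\tau(\g)$, so the quadratic part
of~$\mathcal L$ is the free Lagrangian up to a divergence. The coupling
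constant is restored by scaling the fields.

Hence \textit{a pattern has a model with $z$ scalars if and only if it
has a realization with $z$ scalars}.

A realization is called \textit{stable} if it has an admissible
$U\ge0$ which vanishes on just one orbit of the gauge group, and whose
Hessian at~$0$ is positive definite on $\tau(\g)^\perp$. All physical
scalars are then massive.

We shall use the following standard consequence of~\eqref{eq:cocycle}.

\begin{lemma}
\label{lm:split}
Let $E_0\subset E$ be the common kernel of the $S_X$, and
$E_1=E_0^\perp$. There are a vector $v\in E_1$ and a linear map
$\sigma:\g\to E_0$ vanishing on~$\gs$ such that
$\tau X=S_Xv+\sigma X$.
\end{lemma}

\begin{proof}
Split $\tau=\tau_1+\sigma$ along $E_1\oplus E_0$. The $E_0$ component
of~\eqref{eq:cocycle} says $\sigma[X,Y]=0$. Write $S_a=S_{e_a}$. The
Casimir operator $\Omega=-\sum_aS_a^2$ commutes with $S$ and is
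invertible on~$E_1$. For $w=-\sum_aS_a\tau_1e_a$ we get
$$
S_Xw = \Omega\,\tau_1X
- \sum_a\bigl(S_{[X,e_a]}\tau_1e_a + S_a\tau_1[X,e_a]\bigr).
$$
The sum is zero because $\ad X$ is skew. Take $v=\Omega^{-1}w$.
\end{proof}

The map $\sigma$ carries the abelian mass terms. If $\sigma=0$, an
invariant $U$ is just $W(v-\vf)$, with $W$ invariant under the linear
action. Conversely, any vector $v$ in an orthogonal $\g$-module
realizes the form $X\mapsto|S_Xv|^2$; we call this \textit{the form
of~$v$}. Forms add under direct sums.

We can now state the results. Let $K_\gs$ be the compact simply
connected group with Lie algebra~$\gs$.

\begin{thm}
\label{th:general}
For any pattern the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] It belongs to some model.
\item[\textup{(ii)}] It satisfies two conditions:
  \begin{enumerate}
  \item[\textup{(a)}] $m_b=m_c$ whenever $m_a=0$ and $f_{abc}\ne0$;
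  \item[\textup{(b)}] $\gh\cap\gs$ is the Lie algebra of a closed
  subgroup of~$K_\gs$.
  \end{enumerate}
\item[\textup{(iii)}] It has a stable realization with $\sigma=0$.
\end{enumerate}
In particular, if no vector boson is massless, all masses are allowed
for every~$\g$.
\end{thm}

Condition (a) is the simplest of the known mass
relations~\cite{ScharfBook,GB}. It says that $\ad\gh$ preserves~$q$,
and it makes $\gh$ a subalgebra.

Condition (b) is a quantization of charge. Semisimple subgroups
of~$K_\gs$ are closed. So (b) holds exactly when the centre of
$\gh\cap\gs$ is spanned by elements $X$ with the spectrum of $\ad X$
in~$i\mathbb Z$. For example, in $\su(3)$ a single photon along
$i\diag(1,\alpha,-1-\alpha)$ is compatible with (a) for every
real~$\alpha$, and with (b) only for rational~$\alpha$.

If $q$ vanishes on $\gs$ no physical scalar is needed: take $S=0$. We
leave this case out of the next statement.

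\begin{thm}
\label{th:one}
A pattern with $q|_\gs\ne0$ has a model with one physical scalar if
and only if $\gs=\gk\oplus\gk'$ is a sum of ideals, with $\gk$ acting
on a Euclidean space $V$ as in Table~\ref{tb:list}, and
\begin{equation}
q(X+X'+Z) = |Xv + y(Z)Jv|^2 + q_0(Z)
\label{eq:onehiggs}
\end{equation}
for $X\in\gk$, $X'\in\gk'$, $Z\in\gc$. Here:
\begin{itemize}
\item $v$ is a nonzero vector of $V$;
\item $q_0$ is any nonnegative quadratic form on~$\gc$;
\item $y$ is any linear form on~$\gc$ in the second and third rows of
the table, where $J$ is an orthogonal complex structure commuting
with~$\gk$; in the other rows $y=0$.
\end{itemize}
All these patterns have stable one-scalar realizations, with any Higgs
mass $m_H>0$.
\end{thm}

\begin{table}[htb]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
$\gk$ & $V$ & stabilizer of $v$ & squared masses \\
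\hline
$\so(n)$, $n=3$ or $n\ge5$ & $\R^n$ & $\so(n-1)$ & $m^2\ [n-1]$ \\
$\su(n)$, $n\ge2$ & $\C^n$ & $\su(n-1)$ &
  $m^2\ [2n-2]$, \ $(2-\frac2n)m^2\ [1]$ \\
$\gsp(n)$, $n\ge2$ & $\HH^n$ & $\gsp(n-1)$ &
  $m^2\ [4n-4]$, \ $2m^2\ [3]$ \\
$\gsp(n)\oplus\gsp(1)$, $n\ge1$ & $\HH^n$ & $\gsp(n-1)\oplus\gsp(1)$ &
  $m^2\ [4n-4]$, \ $2(1+\omega)m^2\ [3]$ \\
$\g_2$ & $\R^7$ & $\su(3)$ & $m^2\ [6]$ \\
$\spin(7)$ & $\R^8$ & $\g_2$ & $m^2\ [7]$ \\
$\spin(9)$ & $\R^{16}$ & $\spin(7)$ & $m^2\ [8]$, \ $4m^2\ [7]$ \\
\hline
\end{tabular}
\caption{Nonzero eigenvalues of $q|_\gk$, with multiplicities in
brackets. The scale $m$ is free, and $\omega>0$ is the ratio of the
squared couplings of the two factors. The effect of $y$ and $q_0$ is
given in Section~\ref{ssc:WS}.}
\label{tb:list}
\end{table}

Finally take $\g=\su(2)$, with $f_{abc}=\epsilon_{abc}$ and
$0<m_1\le m_2\le m_3$. One scalar allows only equal masses~\cite{GB},
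whereas Theorem~\ref{th:general} allows all. Let $z_{\min}$ be the
least number of physical scalars in a model with these masses, and
$z_{\rm st}$ the least number in a stable realization.

\begin{thm}
\label{th:three}
With $\kappa:=\max\{0,\,(m_3^2-m_1^2-m_2^2)/(m_1m_2)\}$,
$$
\kappa-2 \le z_{\min} \le 2\kappa+8, \qquad
z_{\min}\le z_{\rm st} \le 14\kappa+17.
$$
The slopes $1$ and $2$ are optimal. For each even $\kappa\ge2$, the
masses with $m_1=m_2$ have $z_{\min}\le\kappa$. For each fixed
$\kappa>0$, one has $\liminf z_{\min}\ge2\kappa-3$ as $m_1/m_2\to0$.
\end{thm}

The rest of the paper goes as follows. Section~3 proves
Theorem~\ref{th:general}. Section~4 proves Theorem~\ref{th:one} and
locates the Weinberg--Salam model in the list. Section~5 proves
Theorem~\ref{th:three}, and Section~6 discusses the scope of the
results.

\section{The general model}

\subsection{The two obstructions}

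That (iii) implies (i) was seen with~\eqref{eq:Lagr}. Assume (i). For
$X\in\gh$, equation~\eqref{eq:cocycle} reads $S_X\tau Y=\tau[X,Y]$.
Since $S_X$ is skew,
$$
\ip{\tau[X,Y]}{\tau Y'} + \ip{\tau Y}{\tau[X,Y']} = 0.
$$
On basis vectors this is $f_{abc}(m_c^2-m_b^2)=0$ for $m_a=0$, which
is~(a). By Lemma~\ref{lm:split},
$\gh\cap\gs=\{X\in\gs:S_Xv=0\}$. This is the Lie algebra of the
stabilizer of $v$ in~$K_\gs$, whence~(b).

Assume now (ii). We may suppose $q\ne0$, since otherwise $E=0$ will do.
We construct in turn a compact homogeneous space, a multiplet and a
potential.

\subsection{A compact space for the pattern}

Condition (b) concerns only $\gh\cap\gs$. The whole of $\gh$ need not
generate a closed subgroup in any compact group with Lie algebra~$\g$,
because abelian charges may be irrational. We get around this by
letting part of the centre act from the right.

Let $\gh_0=\gh\cap\gs$. Let $\gc_1$ be the projection of $\gh$
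to~$\gc$, and $\gc_2$ its orthogonal complement in~$\gc$. With
$\g'=\gc_2\oplus\gs$ we have
$$
\g=\g'\oplus\gc_1, \qquad \g'\cap\gh=\gh_0.
$$
The orthogonal complement $\mathfrak a$ of the ideal $\gh_0$ in~$\gh$
is also an ideal of~$\gh$. Hence
$[\gh,\mathfrak a]\subset\mathfrak a\cap\gs=0$. It projects
bijectively onto~$\gc_1$, so that
$$
\mathfrak a = \{Z+\chi Z : Z\in\gc_1\}
$$
for a linear map $\chi:\gc_1\to\gs$. Now $\ad\chi Z=\ad(Z+\chi Z)$.
Therefore the elements $\chi Z$ commute with each other and
with~$\gh_0$, and by (a) they preserve~$q$. The closure $T$ of
$\exp\chi(\gc_1)$ in $K_\gs$ is a torus, and $\Ad T$ preserves~$q$.

Let $K$ be the product of $K_\gs$ with a torus of Lie algebra~$\gc_2$.
By (b), the connected subgroup $K_0$ with Lie algebra $\gh_0$ is
compact. It commutes with~$T$. The compact connected group
$\Gamma=K\times T$ acts on $N=K/K_0$ by
$$
(k,h)\cdot xK_0 = kxh^{-1}K_0.
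$$
The restriction of $q$ to $\g'$ has kernel $\gh_0$, and is invariant
under $\Ad K_0$ and $\Ad T$. So it defines a $\Gamma$-invariant
Riemannian metric $\gamma$ on~$N$.

For $X'\in\g'$ and $Z\in\gc_1$, the map $X'+Z\mapsto(X',\chi Z)$ is a
homomorphism from $\g$ to the Lie algebra of~$\Gamma$. At the base
point $o$, the velocity of $X=X'+Z$ is the class of $X'-\chi Z$. This
element is congruent to $X$ modulo~$\gh$. Thus $\g$ acts transitively
on~$N$, and
\begin{equation}
\gamma(X\cdot o,X\cdot o) = q(X).
\label{eq:metric}
\end{equation}

\subsection{The multiplet}

We need an equivariant isometric immersion of $(N,\gamma)$ into a
finite-dimensional orthogonal $\Gamma$-module. Its existence is due to
Moore~\cite{Moore}; we include a short argument.

The $\Gamma$-invariant symmetric $2$-tensors on $N$ form a
finite-dimensional space. Let $\mathcal C$ be the set of those pulled
back from such modules by equivariant maps. Taking multiples and direct
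sums shows that $\mathcal C$ is a convex cone.

Let $f$ be a smooth real function on $N$ whose translates span a
finite-dimensional space. The map sending $x\in N$ to the function
$h\mapsto f(h^{-1}x)$ is equivariant, with values in a
finite-dimensional submodule of $L^2(\Gamma)$. It pulls the scalar
product back to the $\Gamma$-average of $df\otimes df$. Such functions
are $C^1$-dense, by the Peter--Weyl theorem.

By Nash's theorem~\cite{Nash}, every metric on $N$ is a finite sum
$\sum_i df_i\otimes df_i$ with smooth~$f_i$. Approximating and
averaging, we see that the closure of $\mathcal C$ contains every
invariant metric. These metrics form an open set, and in finite
dimensions a convex set contains the interior of its closure. Hence
$\gamma\in\mathcal C$.

Let $V$ be the module so obtained and $v\ne0$ the image of~$o$.
By~\eqref{eq:metric}, the form of $v$ is~$q$. Moreover
$\mathcal O=\Gamma v=Kv$ is one orbit of the gauge group.

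\subsection{The potential}

There may be no quartic potential on $V$ that singles out~$\mathcal O$.
We shall add fields to obtain one, in a way that changes $q$ only by a
constant factor.

Invariant polynomials separate the orbits of a compact group, so
$\mathcal O$ is a real algebraic set. Choose $d$ such that its ideal is
generated by the space $\mathcal P$ of its elements of degree at
most~$d$. Let $\rho$ be the rank of the differentials of $\mathcal P$
at a point of~$\mathcal O$. By homogeneity it is the same at all
points. A theorem of Whitney~\cite[Thm.~2.3]{Milnor} says that the
points of an algebraic set where this rank is largest form a manifold
of codimension equal to that rank. Thus $\mathcal O$ has
codimension~$\rho$, and the common kernel of those differentials at $v$
is exactly~$T_v\mathcal O$.

Put
$$
E=\bigoplus_{k=1}^dV^{\otimes k}, \qquad
\nu(x)=(x,\,x\otimes x,\,\dots,\,x^{\otimes d}).
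$$
Each $p\in\mathcal P$ can be written as $\hat p\circ\nu$, for a unique
affine function $\hat p$ on $E$ with symmetric coefficient tensors.
The map $p\mapsto\hat p$ is equivariant. Take an orthonormal basis
$p_\alpha$ of $\mathcal P$ for some invariant scalar product, and
define
$$
W(\Phi) = \sum_{k=1}^{d-1}|\Phi_{k+1}-\Phi_1\otimes\Phi_k|^2
+ \sum_\alpha\hat p_\alpha(\Phi)^2
+ \bigl(|\Phi|^2-|\nu(v)|^2\bigr)^2.
$$
This is an invariant quartic polynomial. The first sum vanishes only
when $\Phi=\nu(\Phi_1)$, and then the second vanishes only when
$\Phi_1\in\mathcal O$. So the zero set of $W$ is the single orbit
$\nu(\mathcal O)$.

The Hessian of a sum of squares at a zero has for kernel the common
kernel of the differentials. At $\nu(v)$ this is
$d\nu(T_v\mathcal O)$, the tangent space to the orbit. Hence the
Hessian is positive definite on the physical directions.

It remains to compute the masses. Since $S_Xv\perp v$, the $k$ terms of
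$S_X(v^{\otimes k})$ are mutually orthogonal. Therefore
$$
|S_X\nu(v)|^2 = \lambda^2\,q(X), \qquad
\lambda^2=\sum_{k=1}^d k\,|v|^{2k-2}.
$$
The vector $\nu(v)/\lambda$ and the potential $W(\lambda\Phi)$ give a
stable realization of $q$ with $\sigma=0$. This proves
Theorem~\ref{th:general}. \qed

\section{Models with one Higgs-like particle}

\subsection{The classification}

We use the following result~\cite{MS,Borel}; see also
\cite[7.13]{Besse}. Let a compact connected group of orthogonal
transformations be transitive on the unit sphere of a space of
dimension at least two. Then its Lie algebra and the module are among
\begin{itemize}
\item $\so(n)$ on $\R^n$;
\item $\su(n)$ or $\gu(n)$ on $\C^n$;
\item $\gsp(n)$, $\gsp(n)\oplus\gu(1)$ or $\gsp(n)\oplus\gsp(1)$ on
$\HH^n$;
\item $\g_2$ on $\R^7$, $\spin(7)$ on $\R^8$, or $\spin(9)$ on
$\R^{16}$.
\end{itemize}
All of these actions are transitive.

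Consider a realization with $z=1$ and $q|_\gs\ne0$. The vector $v$ of
Lemma~\ref{lm:split} is nonzero, and it is orthogonal to~$\tau(\g)$.
As $\tau(\g)$ is a hyperplane, $\tau(\g)=v^\perp$. Projecting to $E_1$
gives
$$
\{S_Xv:X\in\g\} = E_1\cap v^\perp.
$$
Let $\Gamma$ be the closure in $SO(E_1)$ of the group generated by the
$\exp S_X$. Its orbit through $v$ is open and closed in a sphere, so
$\Gamma$ is transitive on that sphere.

Let $\gk'$ be the kernel of $S$ on $\gs$, and $\gk\ne0$ the
complementary ideal. The Lie algebra of $\Gamma$ is the sum of $S(\gk)$
and a central algebra containing $S(\gc)$. By the list, $(\gk,E_1)$ is
one of the pairs in Table~\ref{tb:list}; there $\so(4)$ appears in the
fourth row and $\gsp(1)$ in the second. The central algebra is either
zero or, in the second and third rows, spanned by a complex
structure~$J$. Thus $S_Z=y(Z)J$ on~$E_1$, and \eqref{eq:onehiggs}
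follows with $q_0(Z)=|\sigma Z|^2$.

Conversely, let \eqref{eq:onehiggs} be given. Take $E=V\oplus E_0$,
where $E_0=\gc/\ker q_0$ carries the scalar product~$q_0$. Let $S$ act
on $V$ as indicated and trivially on~$E_0$, and let $\sigma$ be the
quotient map. Since $\gk v=V\cap v^\perp$, the image of
$\tau X=S_Xv+\sigma X$ is $v^\perp$. Thus $z=1$. With $\vf_V$ the
component of $\vf$ in~$V$, the potential
$$
U(\vf) = \frac{m_H^2}{8|v|^2}\bigl(|v-\vf_V|^2-|v|^2\bigr)^2
$$
is admissible and makes the realization stable.

\subsection{The spectra}

Let $\theta:\gk\to V$ be the map $X\mapsto Xv$. The nonzero eigenvalues
of $q|_\gk$ are those of $\theta^*\theta$. They are also those of
$$
\Theta=\theta\theta^*=\sum_a(X_av)\otimes(X_av),
$$
where $X_a$ is an orthonormal basis of~$\gk$. The operator $\Theta$
commutes with the stabilizer of~$v$. On each simple ideal the invariant
scalar product is unique up to a factor. We may take $|v|=1$.

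For $\so(n)$, $\g_2$ and $\spin(7)$ the stabilizer is irreducible on
$v^\perp$. The symmetric operator $\Theta$ is therefore a scalar there.

For $\su(n)$ use the norm $\tr X^*X$, and let $v$ be the first basis
vector. The orthogonal complement of the stabilizer has two parts. On
the matrices supported in the off-diagonal entries of the first row and
column, $|Xv|^2/|X|^2=1/2$. On $i\diag(n-1,-1,\dots,-1)$ that quotient
is $(n-1)/n$. The two parts are orthogonal and have orthogonal images,
which gives the second row.

For $\gsp(n)$ the first part again gives $1/2$. The second part
consists of the imaginary quaternions in the upper left corner, and
gives~$1$. A factor $\gsp(1)$ acting from the right, with norm
$|p|^2/\omega$, adds to $\Theta$ the operator $\omega$ times the
projector on $v\operatorname{Im}\HH$. This gives the third and fourth
rows.

For $\spin(9)$ take real symmetric anticommuting involutions
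$\gamma_1,\dots,\gamma_9$ of~$\R^{16}$, and the orthonormal basis
$\thalf\gamma_i\gamma_j$ with $i<j$. By transitivity we may assume
$\gamma_9v=v$. The eight vectors $\thalf\gamma_i\gamma_9v$ form an
orthogonal basis of the eigenspace $\gamma_9=-1$, where $\Theta$
therefore equals~$1/4$. The other $28$ generators act on the eigenspace
$\gamma_9=1$ as the full algebra $\so(8)$. They contribute a scalar on
the seven-dimensional complement of~$v$, with trace $28/4$. That scalar
is~$1$, which gives the last row and completes the proof of
Theorem~\ref{th:one}. \qed

\subsection{The place of the Weinberg--Salam model}
\label{ssc:WS}

When $y=0$, the spectrum is that of the table together with the
eigenvalues of~$q_0$.

In the second and third rows, $Jv$ is an eigenvector of $\Theta$. Its
eigenvalue is $m_*^2=(2-2/n)m^2$ or $m_*^2=2m^2$, respectively. Let
$Y\in\gk$ be the unit vector along $\theta^*Jv$. For $X\in\gk$
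orthogonal to $Y$ we have $Xv\perp Jv$, and \eqref{eq:onehiggs} becomes
$$
q(X+xY+Z) = |Xv|^2 + \bigl(m_*x+|v|\,y(Z)\bigr)^2 + q_0(Z).
$$
By completing the square, any nonnegative form on $\R Y\oplus\gc$ with
the value $m_*^2$ at~$Y$ is given by the last two terms. Thus one copy
of $m_*^2$ in the table is replaced by a block of neutral bosons. The
mass matrix of that block is restricted by one sum rule only:
$$
\sum_c Y_c^2\,m_c^2 = m_*^2.
$$

Next we compare with the couplings listed in~\cite{GB}. The physical
scalar is the component of $\vf$ along $-v/|v|$. Its coupling to two
vector fields in~\eqref{eq:Lagr} is
$$
C\,H\,(q-q_0)(A), \qquad C=1/|v|.
$$
The diagonal coupling $C\,H\sum_am_a^2\,A_a\cdot A_a$ of that paper is
therefore the case $q_0=0$. The neutral block then has rank one, with
a single mass given by
$$
m_Z^2=m_*^2+|v|^2|y|^2.
$$
Two consequences follow for such diagonal couplings, whatever the
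number of gauge fields.

First, \textit{there are at most three different nonzero vector
masses}. Three occur only for $\gsp(n)\oplus\gu(1)$ with $n\ge2$, where
they are $m$, $\sqrt2\,m$ and any $m_Z>\sqrt2\,m$.

Second, suppose the massless bosons do not interact among themselves,
so that $\gh$ is abelian. Then $\gk'=0$, and the table leaves only
$\so(3)$ on $\R^3$ and $\su(2)$ on~$\C^2$. Apart from free photons, we
obtain the Georgi--Glashow pattern, the Higgs--Kibble pattern ($y=0$)
and the Weinberg--Salam pattern ($y\ne0$). The three nonabelian
patterns of~\cite{GB} are thus \textit{all} the patterns with diagonal
couplings, $q|_\gs\ne0$ and abelian~$\gh$.

\section{Three MVBs}

Here $\g=\su(2)$ and $\sigma=0$. The operators $J_a=iS_a$ are angular
momenta on the complexification of~$E$. If $j$ is the largest spin that
occurs, then $\|S_a\|=j$ and
\begin{equation}
z+3=\dim E\ge2j+1.
\label{eq:dim}
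\end{equation}

\subsection{The lower bounds}

The quantity $\ip{S_a\tau e_b}{\tau e_c}$ is skew in $b,c$.
By~\eqref{eq:cocycle}, subtracting the same quantity with $a,b$
exchanged gives $f_{abc}m_c^2$. Combining the three cyclic permutations
of this relation yields the known coupling~\cite{GB,DGSV}
$$
\ip{S_aB_b}{B_c} = f_{abc}\,\frac{m_b^2+m_c^2-m_a^2}{2m_bm_c}.
$$
With $a=3$ we get $j\ge\kappa/2$. Then \eqref{eq:dim} gives
$z\ge\kappa-2$.

When $m_1\ll m_2$ this can be improved. Write $v=v_0+v'$, with
$v_0\in\ker J_1$ and $v'\perp\ker J_1$. Nonzero eigenvalues of $J_1$
have modulus at least $1/2$, so $|v'|\le2m_1$. With
$J_\pm=J_2\pm iJ_3$, the operator
$$
\Delta=J_3^2-J_2^2=-\thalf(J_+^2+J_-^2)
$$
maps $v_0$ into the eigenspaces $J_1=\pm2$. The component of $v$ in
these has norm at most $m_1/2$. Since $\|\Delta\|\le j^2$,
$$
m_3^2-m_2^2=\ip{v}{\Delta v}\le m_1|\Delta v_0|+4j^2m_1^2.
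$$
If $v_0$ has pure spin $l$, then
$$
|J_2v_0|^2=\thalf l(l+1)|v_0|^2, \qquad
|\Delta v_0|^2=(l-1)(l+2)\,|J_2v_0|^2.
$$
Summing over the spins,
$$
|\Delta v_0|\le(j+\thalf)|J_2v_0|\le(j+\thalf)(m_2+2jm_1).
$$
For $\kappa>0$ it follows that
$$
\kappa\le j+\thalf+(6j^2+j)\,m_1/m_2.
$$
Fix $\kappa$ and let $m_1/m_2\to0$. In the minimal realizations $j$
stays bounded, by \eqref{eq:dim} and the upper bound proved below.
Hence $\liminf z_{\min}\ge2\kappa-3$.

\subsection{A family of multiplets}

Let $\mathcal H_k$ be the spin-$k$ module of real harmonic polynomials
of degree $k$ in $\xi\in\R^3$. Let $\Pi$ be the projection of
homogeneous polynomials onto harmonic ones, along the multiples
of~$|\xi|^2$. For $n\in\C^3$ define
$$
\psi_k(n)=\Pi\bigl((n\cdot\xi)^k\bigr)\in\mathcal H_k\otimes\C,
\qquad\text{so that}\quad \Pi(\psi_k^2)=\psi_{2k}.
$$
These are instances of the ``intelligent'' spin states
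of~\cite{Aragone}. We shall use their real parts.

\begin{lemma}
\label{lm:Legendre}
Let $j\ge2$ be an integer and $0<m_1\le m_2$. There are
$n=(n_1,in_2,0)$ with $n_1,n_2$ real, and $\beta>0$, such that the form
of $w=\beta\re\psi_j(n)$ is
$$
\diag\bigl(m_1^2,\ m_2^2,\ m_1^2+m_2^2+\kappa_j\,m_1m_2\bigr),
\qquad\text{with}\quad \kappa_j\ge j.
$$
For $m_1=m_2$ we have $\kappa_j=2j-2$. Moreover the form of
$\psi_k(n)$ is diagonal for every $k\ge1$.
\end{lemma}

\begin{proof}
Normalize the invariant scalar product on $\mathcal H_k$, and extend it
bilinearly, so that
$$
\ip{\psi_k(n)}{\psi_k(n')}=P_k(n\cdot n')
\qquad\text{when}\quad n\cdot n=n'\cdot n'=1,
$$
with $P_k$ the Legendre polynomial. For real $n,n'$ this is the
addition theorem; it extends to complex ones by analyticity.

Take $n=(\cosh\eta,\,i\sinh\eta,\,0)$, and put
$x=n\cdot\bar n=\cosh2\eta$. Abbreviate $P=P_k(x)$, $\psi=\psi_k(n)$
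and $L=P_k'(1)=k(k+1)/2$. A rotation $R$ sends $\psi_k(n)$ to
$\psi_k(Rn)$. Differentiating $P_k(\bar n\cdot Rn)$ and
$P_k(n\cdot Rn)$ twice along the rotations generated by~$X$, we find
\begin{align*}
\ip{S_X\bar\psi}{S_X\psi}
&= \tfrac{x-1}2P'X_1^2+\tfrac{x+1}2P'X_2^2
+\bigl((x^2-1)P''+xP'\bigr)X_3^2,
\\
\re\ip{S_X\psi}{S_X\psi}
&= L\bigl(-\tfrac{x-1}2X_1^2+\tfrac{x+1}2X_2^2+X_3^2\bigr).
\end{align*}
The first line is the form of $\psi$, which is diagonal. The sum of the
two lines is twice the form of $\re\psi$. That sum is $\diag(a,b,c)$,
where
$$
a=\tfrac{x-1}2(P'-L), \quad b=\tfrac{x+1}2(P'+L), \quad
c-a-b=(x^2-1)P''.
$$

Now set $k=j$. The derivative of Legendre's equation is
$$
(x^2-1)P'''+4xP''=2(L-1)P'.
$$
All derivatives of $P$ are nonnegative for $x\ge1$. Hence
$xP''\le\thalf(L-1)P'$, and
$$
\frac{d}{dx}\bigl[(x^2-1)P''^2\bigr]
=4(L-1)P'P''-6xP''^2\ \ge\ (L-1)P'P''.
$$
Integrating from $1$ gives $(x^2-1)P''^2\ge\thalf(L-1)(P'^2-L^2)$.
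Multiplying by $x^2-1$, we obtain
$$
(c-a-b)^2\ \ge\ 2(L-1)\,ab=(j^2+j-2)\,ab\ \ge\ j^2ab.
$$

As $x$ runs from $1$ to $\infty$, the ratio $a/b$ passes continuously
from $0$ to~$1$. If $m_1<m_2$, choose $x$ with $a/b=m_1^2/m_2^2$ and
rescale. If $m_1=m_2$, take the limit $x\to\infty$ after rescaling,
that is, $n=(1,i,0)$. Then $(a,b,c)$ becomes proportional to
$(j/2,j/2,j^2)$, and $\kappa_j=2j-2\ge j$.
\end{proof}

The case $m_1=m_2$ is a realization in $\mathcal H_j$ alone, with
$\kappa=z=2j-2$. This proves that the slope $1$ is optimal.

\subsection{The upper bounds}

Three real triplets with values $\alpha_ae_a$ have together the form
\begin{equation}
\diag(\alpha_2^2+\alpha_3^2,\ \alpha_1^2+\alpha_3^2,\
\alpha_1^2+\alpha_2^2).
\label{eq:triplets}
\end{equation}
A form $\diag(d_1,d_2,d_3)$ arises in this way exactly when the $d_a$
obey the triangle inequalities. All $\alpha_a$ can be taken positive
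when those inequalities are strict. For $\kappa=0$ this gives
$z_{\min}\le6$.

Let $w$ be as in Lemma~\ref{lm:Legendre}. When
$m_3^2\ge m_1^2+m_2^2$, subtracting from $q$ the form of
$\sqrt\lambda\,w$ leaves
\begin{equation}
(1-\lambda)\diag(m_1^2,\,m_2^2,\,m_1^2+m_2^2)
-(\lambda\kappa_j-\kappa)\,m_1m_2\diag(0,0,1).
\label{eq:rest}
\end{equation}
For $\kappa>0$ take $j=\max\{2,\lceil\kappa\rceil\}$ and
$\lambda=\kappa/\kappa_j\le1$. Then \eqref{eq:rest} is of the
type~\eqref{eq:triplets} with $\alpha_3=0$, so two triplets suffice.
Thus
$$
z_{\min}\le(2j+1)+6-3\le2\kappa+8.
$$

For a stable realization we must also fix $w$ by a quartic potential.
We reach it by repeated squaring, which keeps the number of fields
linear in~$j$.

Suppose $m_3^2\ge m_1^2+m_2^2$. Let $j=2^\ell$ be the least power of
two with $j>\kappa$ and $\ell\ge1$; then $j\le2\kappa+2$. Choose
$\lambda<1$ slightly above $\kappa/\kappa_j$, so that \eqref{eq:rest}
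obeys the strict triangle inequalities. The fields, with their vacuum
values, are
\begin{align*}
&\phi_a\in\R^3, && \phi_a=\alpha_ae_a && (a=1,2,3),
\\
&\zeta_i\in\mathcal H_{2^i}\otimes\C, && \zeta_i=\eps\,\psi_{2^i}(n)
&& (0\le i<\ell),
\\
&\Psi\in\mathcal H_j, && \Psi=\sqrt\lambda\,\beta\re\psi_j(n).
\end{align*}
The forms of the $\zeta_i$ are diagonal, of order $\eps^2$, and
independent of the~$\alpha_a$. For small $\eps>0$ we may subtract them
from~\eqref{eq:rest} and keep the inequalities strict. Solving
\eqref{eq:triplets} for positive $\alpha_a$ then makes the total form
equal to~$q$.

Let $W$ be the sum of the squared norms of the following expressions,
all equivariant and of degree at most two:
\begin{gather*}
\phi_a\cdot\phi_b-\alpha_a^2\delta_{ab}, \qquad
\alpha_3\,\phi_1\times\phi_2-\alpha_1\alpha_2\,\phi_3,
\\
\zeta_0-\eps\sum_a\frac{n\cdot e_a}{\alpha_a}\,\phi_a\cdot\xi, \qquad
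\eps\,\zeta_{i+1}-\Pi(\zeta_i^2) \quad (0\le i\le \ell-2),
\\
\eps^2\Psi-\sqrt\lambda\,\beta\re\Pi(\zeta_{\ell-1}^2).
\end{gather*}
The first line vanishes exactly when the $\phi_a/\alpha_a$ are an
oriented orthonormal frame. Its linearization there vanishes only on
infinitesimal rotations of the frame. The other expressions determine
$\zeta_0,\dots,\zeta_{\ell-1},\Psi$ successively from the frame, and so
do their linearizations. Hence $W$ vanishes on one orbit, and the
kernel of its Hessian is the tangent space to that orbit. The
realization is stable.

Counting real dimensions, and using $2\ell\le j$,
$$
z=9+(4j-4+2\ell)+(2j+1)-3=6j+2\ell+3\le7j+3\le14\kappa+17.
$$
If instead $m_3^2<m_1^2+m_2^2$, the form $q$ itself obeys the strict
triangle inequalities. The triplets and the first line of $W$ then give
$z_{\rm st}\le6$. Theorem~\ref{th:three} is proved. \qed

\section{Discussion}

The severity of the mass relations in~\cite{GB} comes from the
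assumption of a single scalar. Under that assumption the gauge algebra
must act transitively on a sphere, and Table~\ref{tb:list} results.
Once the assumption is dropped, CGI keeps just two restrictions, both
concerning the massless bosons. Asking in addition for a globally
stable vacuum, and for all physical scalars to be massive, excludes no
further pattern.

The masses still carry information about the scalar sector. For three
MVBs, $\kappa$ determines the least number of scalars to within a
factor of two and an additive constant. No estimate in terms of
$\kappa$ alone can close that gap. We do not claim that the slope $14$
for stable realizations is optimal. For general $\g$, the proof of
Theorem~\ref{th:general} gives no useful bound on~$z$.

All our statements concern tree graphs and tree-level masses, which is
also the level at which the relations of~\cite{GB,DGSV} are derived.
Loop corrections and fermions have not been treated. The necessity
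proofs use only the first two orders of CGI, while the constructions
deliver BRS invariant classical Lagrangians. The theorems therefore
hold for any notion of consistency lying between those two
requirements.

\end{document}
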